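\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ka}{\kappa}
\newcommand{\der}{\partial}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[Solutions of qKZ equations in characteristic $p$]
{An Elementary Description of All Solutions\\ of qKZ Equations in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D79, 12H25, 33C05}

\begin{abstract}
In [\textit{SIGMA} \textbf{22} (2026), 001], Mukhin and Varchenko proved that the $p$-hypergeometric solutions span all rational solutions of the $\slt$ qKZ equations on the singular vectors of weight $n-2$, provided that $p>n$ and there is at least one $p$-hypergeometric solution. Their proof relies on results of Varchenko and Vologodsky on the $p$-curvature of a Gauss--Manin connection. In this paper, we give a short self-contained proof which uses only the Leibniz rule and induction on the leading monomial. The proof works for all $p$ and $n$. It also shows that the $p$-hypergeometric solutions form a basis of the module of polynomial solutions.
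\end{abstract}

\maketitle

\section{Introduction}

The Knizhnik--Zamolodchikov (KZ) differential equations come from conformal field theory \cite{KZ}, and the qKZ equations are their difference analog \cite{FR}. Over the complex numbers, both systems have solutions given by hypergeometric integrals.

In \cite{SV}, Schechtman and Varchenko observed that in characteristic $p$ the integration can be replaced by taking a suitable coefficient of a polynomial. The resulting solutions of the KZ equations are called $p$-hypergeometric. In \cite{MV1}, Mukhin and Varchenko found such solutions for the rational $\slt$ qKZ equations. In \cite{MV2}, they showed that in the first nontrivial case there are no other solutions. The purpose of this paper is to prove that theorem by elementary means.

Fix a field $\K$ of characteristic $p$, an integer $n\geq 2$, and a step $\ka\in\K^\times$. We consider the qKZ equations \eqref{qKZ} for a function $f(z_1,\dots,z_n)$ with values in the space
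\[
V=\{x\in\K^n\mid x_1+\dots+x_n=0\}.
\]
The answer depends on whether $\ka$ lies in the prime field.

\begin{thm}\label{thm 1}
If $\ka\in\K\setminus\F_p$ and $p$ does not divide $n$, then zero is the only $V$-valued rational solution of the qKZ equations.
\end{thm}

See Corollary \ref{cor generic}. This is \cite[Theorem 1.1]{MV2}.

For $\ka\in\F_p^\times$, define integers $k$ and $d(\ka)$ by
\[
0<k<p,\qquad \ka k\equiv-1\pmod p,\qquad d(\ka)=\lfloor nk/p\rfloor .
\]
The $p$-hypergeometric solutions are certain $V$-valued polynomials $Q^{\ell p-1}(z;\ka)$, $\ell=1,\dots,d(\ka)$. They are defined in Section \ref{sec def}.

\begin{thm}\label{thm 2}
Let $\ka\in\F_p^\times$ and $d(\ka)>0$. Then every $V$-valued rational solution of the qKZ equations can be written uniquely as
\[
f(z)=\sum_{\ell=1}^{d(\ka)}c_\ell\big(z_1^p-z_1,\dots,z_n^p-z_n\big)\,Q^{\ell p-1}(z;\ka),
\]
where the $c_\ell$ are rational functions over $\K$. If $f$ is a polynomial, then the $c_\ell$ are polynomials.
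\end{thm}

See Theorem \ref{thm main}. The main theorem of \cite{MV2}, Theorem 1.2 there, asserts the existence of rational $c_\ell$ under the additional assumptions $p>n$ and $d(\ka)<n-1$.

The proof in \cite{MV2} compares the $p$-curvature operators of the qKZ and KZ connections and then applies \cite[Theorems 1.8 and 1.13]{VV}. In \cite{VV}, the KZ connection is realized on de Rham cohomology, and its flat sections are found with the help of Katz's theorem \cite{Ka} relating the $p$-curvature to the Kodaira--Spencer map.

We replace all of this by one computation, Lemma \ref{lem key}. Let $F=(F_1,\dots,F_n)$ be the top-degree part of a polynomial solution. Then $\der^kF_a/\der z_a^k$ satisfies a scalar first-order equation in $z_a$, and the identity $(\der/\der z_a)^p=0$ forces it to vanish if $nk\geq p$. As a result, the leading term of any polynomial solution can be cancelled by a multiple of a $p$-hypergeometric solution, and the theorem follows by induction.

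Several ingredients are known, and we reprove them to keep the paper self-contained. Theorem \ref{thm MV} is from \cite{MV1}, and Lemma \ref{lem limit} is from \cite[Section 2.6]{MV2}. The method of leading terms is due to Varchenko \cite{V}, who proved that all polynomial solutions of the KZ equations are $p$-hypergeometric in the extreme case $d(\ka)=n-1$. Lemmas \ref{lem lead Q} and \ref{lem lead} are versions of results in \cite[Sections 5 and 6]{V}; see also \cite[Section 5]{MV2}. The first half of the proof of Lemma \ref{lem key} is the classical Euler transformation, which reduces the Jordan--Pochhammer equation to an equation of first order, see \cite{DR,O}. What we add is the use of this transformation, together with $(\der/\der z_a)^p=0$, to exclude the extra leading terms which are allowed by \cite{V} when $d(\ka)<n-1$.

The orthogonality relations and the properties of the $p$-curvature established in \cite{MV2} are neither used nor reproved here. For more recent work on the $p$-curvature of qKZ connections see \cite{TV}, and for polynomial solutions of $A$-hypergeometric systems modulo $p$ see \cite[Section 4]{B}.

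\section{Difference qKZ equations}

\subsection{Notations}

We write $z=(z_1,\dots,z_n)$ and $\der_a=\der/\der z_a$. The standard basis of $\Z^n$ is $e_1,\dots,e_n$. For $m\in\Z_{\geq0}^n$, put $z^m=z_1^{m_1}\cdots z_n^{m_n}$ and $|m|=m_1+\dots+m_n$.

Monomials are ordered first by degree and then lexicographically, with $z_1>\dots>z_n$. This order is compatible with multiplication, and only finitely many monomials are smaller than a given one. Let $f=\sum_m u^{(m)}z^m$ be a nonzero polynomial with coefficients $u^{(m)}\in\K^n$. Its \emph{leading term} is the nonzero summand with the largest monomial. Its \emph{top-degree part} is its nonzero homogeneous component of the largest degree.

Throughout, $k=-1/\ka\in\K^\times$. If $\ka\in\F_p^\times$, the same letter denotes the integer $0<k<p$ representing this element.

\subsection{qKZ equations}

Let $L$ be the vector representation of $\slt$. In its standard basis, the weight subspace $L^{\otimes n}[n-2]$ is $\K^n$, and the subspace $\Sing L^{\otimes n}[n-2]$ of singular vectors is $V$. The flip $P^{(a,j)}$ of two tensor factors acts on $\K^n$ by exchanging the coordinates with indices $a$ and $j$. Put
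\begin{equation}\label{R}
R^{(a,j)}(x)=\frac{x-P^{(a,j)}}{x-1}=1+\frac{1-P^{(a,j)}}{x-1}
\end{equation}
and
\begin{align*}
K_a(z;\ka)={}&R^{(a,a-1)}(z_a-z_{a-1}-\ka)\cdots R^{(a,1)}(z_a-z_1-\ka)\\
&\times R^{(a,n)}(z_a-z_n)\cdots R^{(a,a+1)}(z_a-z_{a+1}).
\end{align*}
The qKZ equations are
\begin{equation}\label{qKZ}
f(z-\ka e_a)=K_a(z;\ka)f(z),\qquad a=1,\dots,n.
\end{equation}
From now on, a \emph{solution} is a $V$-valued rational function satisfying \eqref{qKZ}.

Put $h_a=z_a^p-\ka^{p-1}z_a$ and $h=(h_1,\dots,h_n)$. If $\ka\in\F_p^\times$, then $h_a=z_a^p-z_a$. The polynomials $h_a$ do not change under the shifts $z\mapsto z-\ka e_j$, so the solutions form a vector space over $\K(h)$.

\begin{lem}\label{lem denom}
Every solution is a polynomial solution divided by a nonzero element of $\K[h]$.
\end{lem}

\begin{proof}
Each $z_a$ is algebraic over $\K(h)$. Hence the ring $\K(h)[z]$ is a field, and so it equals $\K(z)$. Thus the coordinates of a solution have a common denominator in $\K[h]$.
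\end{proof}

\subsection{Limit of solutions}

\begin{lem}\label{lem limit}
The top-degree part $F=(F_1,\dots,F_n)$ of a nonzero polynomial solution satisfies the differential KZ equations
\begin{equation}\label{KZ}
(z_a-z_j)\,\der_aF_j=k\,(F_j-F_a)\quad\text{for all } a\ne j,
\qquad F_1+\dots+F_n=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $f$ be the solution and $N$ its degree. Write $O(s)$ for a vector or matrix of rational functions of degree at most $s$, where the degree of a fraction is the degree of the numerator minus that of the denominator. By the binomial formula and by \eqref{R},
\[
f(z-\ka e_a)-f(z)=-\ka\,\der_aF+O(N-2),\qquad
K_a(z;\ka)-1=\sum_{b\ne a}\frac{1-P^{(a,b)}}{z_a-z_b}+O(-2).
\]
Comparing the terms of degree $N-1$ in \eqref{qKZ}, we get
\[
-\ka\,\der_aF=\sum_{b\ne a}\frac{1-P^{(a,b)}}{z_a-z_b}\,F .
\]
For $j\neq a$, the $j$-th coordinate of this identity is the first equation in \eqref{KZ}. The second equation holds because $f$ is $V$-valued.
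\end{proof}

\section{$p$-hypergeometric solutions for $\ka\in\F_p^\times$}

\subsection{Definition}\label{sec def}

The Pochhammer polynomials $(t;\ka)_s=t(t-\ka)\cdots(t-(s-1)\ka)$, $s\geq0$, are monic of degree $s$, so they form a basis of $\K[z][t]$ over $\K[z]$. For $b=1,\dots,n$, put
\begin{equation}\label{Q}
Q_b(t,z)=(t-z_b-\ka;\ka)_{k-1}\prod_{j<b}(t-z_j-\ka;\ka)_k\prod_{j>b}(t-z_j;\ka)_k .
\end{equation}
The vectors $Q^s(z;\ka)$ are the coefficients of the expansion
\[
Q(t,z)=(Q_1(t,z),\dots,Q_n(t,z))=\sum_{s\geq0}Q^s(z;\ka)\,(t;\ka)_s .
\]

\begin{thm}[{\cite[Theorem 5.1]{MV1}}]\label{thm MV}
For every $\ell\geq1$, the polynomial $Q^{\ell p-1}(z;\ka)$ is a solution.
\end{thm}

A direct verification, valid for all $p$ and $n$, is given in Appendix \ref{app}.

\subsection{Leading monomials}

For $1\leq\ell\leq d(\ka)$, we have $0\leq nk-\ell p<nk$. Write $nk-\ell p=(i-1)k+r$ with $1\leq i\leq n$ and $0\leq r<k$, and put
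\[
\mu(\ell)=(k,\dots,k,r,0,\dots,0),
\]
where $r$ is the $i$-th coordinate.

\begin{lem}\label{lem lead Q}
For $1\leq\ell\leq d(\ka)$, the polynomial $Q^{\ell p-1}(z;\ka)$ is nonzero, and its leading monomial is $z^{\mu(\ell)}$.
\end{lem}

\begin{proof}
As a polynomial in $t$ and $z$, the function $Q_b$ has degree $nk-1$ and top-degree part $\bar Q_b=(t-z_b)^{-1}\prod_j(t-z_j)^k$. The difference $t^s-(t;\ka)_s$ is a $\K$-linear combination of Pochhammer polynomials of degree less than $s$. Hence the $b$-th coordinate of $Q^{\ell p-1}$ has degree at most $nk-\ell p$, and its component of that degree is the coefficient of $t^{\ell p-1}$ in $\bar Q_b$.

All exponents in these components are at most $k$. The largest monomial of degree $nk-\ell p$ with this property is $z^{\mu(\ell)}$. It occurs for $b=i$ with the coefficient $\pm\binom{k-1}{r}$, which is nonzero since $r<k<p$.
\end{proof}

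\section{Leading terms of polynomial solutions}

\subsection{Exponents modulo $p$}

In the next lemma, $\ka\in\K^\times$ is arbitrary.

\begin{lem}\label{lem lead}
Let $uz^m$ be the leading term of a nonzero polynomial solution, and let $i$ be the smallest index with $u_i\ne0$. Then the following equalities hold in $\K$:
\[
m_a=k\quad\text{for } a<i,\qquad m_a=0\quad\text{for } a>i,\qquad |m|=nk .
\]
Moreover, $u$ is a scalar multiple of the vector $(k-m_1,\dots,k-m_n)$.
\end{lem}

\begin{proof}
Let $F$ be the top-degree part of the solution. Its leading term is also $uz^m$. By \eqref{KZ}, we have $\der_aF_j=\der_jF_a$. Therefore \eqref{KZ} can be rewritten as $(k-z_a\der_a)F_j=(k-z_j\der_j)F_a$, and the coefficient of $z^m$ gives
\begin{equation}\label{prop}
(k-m_a)\,u_j=(k-m_j)\,u_a\qquad\text{for all } a,j.
\end{equation}
For $a<i$, take $j=i$ in \eqref{prop}. Since $u_a=0$, we get $m_a=k$.

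For $a>i$, compare the coefficients of $z^m$ in $z_a\der_aF_i=z_a\der_iF_a$. On the left it is $m_au_i$. On the right it is zero, because it could only come from the monomial $z^mz_i/z_a$ of $F_a$, which is larger than $z^m$. Hence $m_a=0$.

Since $u$ is a nonzero vector of $V$, we have $i<n$, and so $m_n=0$. Now \eqref{prop} with $j=n$ reads $ku_a=(k-m_a)u_n$. This proves the last statement and shows that $u_n\neq0$. Summing over $a$, we get $nk-|m|=0$.
\end{proof}

\subsection{Vanishing of the $k$-th derivative}

\begin{lem}\label{lem key}
Let $\ka\in\F_p^\times$ and $nk\geq p$. If a vector of polynomials $F$ satisfies \eqref{KZ}, then
\[
\der_a^kF_a=0,\qquad a=1,\dots,n .
\]
Equivalently, if $z^m$ occurs in $F_a$, then $m_a$ is congruent modulo $p$ to one of $0,1,\dots,k-1$.
\end{lem}

\begin{proof}
Fix $a$, and put $\der=\der_a$ and $G=\der^kF_a$. Apply $\der^k$ to the first equation in \eqref{KZ}. By the Leibniz rule,
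\[
(z_a-z_j)\,\der^{k+1}F_j+k\,\der^kF_j=k\,\der^kF_j-kG,\qquad j\ne a .
\]
The terms $k\,\der^kF_j$ cancel. Since $F_a=-\sum_{j\ne a}F_j$, we obtain
\[
\der G=-\sum_{j\ne a}\der^{k+1}F_j=\sum_{j\ne a}\frac{k}{z_a-z_j}\,G .
\]
The polynomial $W=\prod_{j\ne a}(z_a-z_j)^k$ satisfies the same equation, so $\der(G/W)=0$. The operator $\der^p$ annihilates all polynomials. Hence
\begin{equation}\label{zero}
0=\der^pF_a=\der^{p-k}G=\frac GW\;\der^{p-k}W .
\end{equation}

Since $p-k\leq(n-1)k$, we can write $p-k=\sum_{j\ne a}s_j$ with $0\leq s_j\leq k$. The coefficient of $\prod_{j\ne a}z_j^{k-s_j}$ in $\der^{p-k}W$ equals $\pm(p-k)!\prod_{j\ne a}\binom k{s_j}$, which is not divisible by $p$. Thus $\der^{p-k}W\ne0$, and \eqref{zero} gives $G=0$.

The two statements of the lemma are equivalent because $\der^kz_a^s=s(s-1)\cdots(s-k+1)z_a^{s-k}$.
\end{proof}

\begin{exmp}
Let $n=3$, $p=5$, and $\ka=k=2$, so that $d(\ka)=1$. Lemma \ref{lem lead} leaves two possibilities for $m$ modulo $5$, namely $(1,0,0)$ with $i=1$ and $(2,4,0)$ with $i=2$. The first is $\mu(1)$, and Lemma \ref{lem key} excludes the second.
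\end{exmp}

\section{All solutions of qKZ equations}

\subsection{The case $\ka\in\F_p^\times$}

\begin{thm}\label{thm main}
Let $\ka\in\F_p^\times$ and $d(\ka)>0$. Then the polynomials $Q^{\ell p-1}(z;\ka)$, $\ell=1,\dots,d(\ka)$, form a basis of the $\K[h]$-module of polynomial solutions and a basis of the $\K(h)$-vector space of all solutions.
\end{thm}

\begin{proof}
By Lemma \ref{lem denom}, it is enough to prove the first statement.

Let $f$ be a nonzero polynomial solution with top-degree part $F$ and leading term $uz^m$. Write $m=\mu+pq$, where $q\in\Z_{\geq0}^n$ and $0\leq\mu_a<p$ for all $a$. By Lemma \ref{lem lead},
\[
\mu=(k,\dots,k,r,0,\dots,0),\qquad |\mu|\equiv nk\pmod p,
\]
where $r$ is the $i$-th coordinate and $u_i\ne0$. The monomial $z^m$ occurs in $F_i$, and $nk\geq p$. Hence $r<k$ by Lemmas \ref{lem limit} and \ref{lem key}. It follows that $0\leq|\mu|<nk$. Therefore $|\mu|=nk-\ell p$ for some $1\leq\ell\leq d(\ka)$, and $\mu=\mu(\ell)$.

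By Theorem \ref{thm MV} and Lemma \ref{lem lead Q}, the polynomial $g=h_1^{q_1}\cdots h_n^{q_n}\,Q^{\ell p-1}(z;\ka)$ is a solution with the leading monomial $z^m$. By Lemma \ref{lem lead}, the leading coefficients of $f$ and $g$ are nonzero multiples of the same vector. So for some $c\in\K$, the solution $f-cg$ is zero or has a smaller leading monomial. By induction, $f$ is a $\K[h]$-linear combination of the polynomials $Q^{\ell p-1}(z;\ka)$.

It remains to check linear independence. The leading monomial of a nonzero $c_\ell\in\K[h]$ has all exponents divisible by $p$. Hence the leading exponent of $c_\ell\,Q^{\ell p-1}$ is congruent to $\mu(\ell)$ modulo $p$. The vectors $\mu(\ell)$ are distinct and have coordinates in $\{0,\dots,p-1\}$. Thus the nonzero summands of $\sum_\ell c_\ell\,Q^{\ell p-1}$ have distinct leading monomials and cannot cancel.
\end{proof}

\begin{rem}
The assumption $d(\ka)>0$ cannot be dropped. For $n=2$, $p>2$, and $\ka=-1$, we have $d(\ka)=0$, while $(z_1-z_2)(z_1-z_2-1)\cdot(1,-1)$ is a nonzero solution.
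\end{rem}

\subsection{The case $\ka\in\K\setminus\F_p$}

\begin{cor}\label{cor generic}
If $p$ does not divide $n$ and there is a nonzero solution, then $\ka\in\F_p$.
\end{cor}

\begin{proof}
By Lemma \ref{lem denom}, there is a nonzero polynomial solution. By Lemma \ref{lem lead}, we have $-n/\ka=|m|\in\F_p$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm MV}}\label{app}

For $g\in\K(z)[t]$, let $I(g)$ be the coefficient of $(t;\ka)_{\ell p-1}$ in the expansion of $g$ in Pochhammer polynomials. The map $I$ is $\K(z)$-linear. Since $(t+\ka;\ka)_s-(t;\ka)_s=s\ka\,(t;\ka)_{s-1}$, we have
\begin{equation}\label{shift}
I(g(t+\ka))=I(g(t)).
\end{equation}

Put $\varphi(x)=(x;\ka)_k$. The equality $k\ka=-1$ gives
\begin{equation}\label{phi}
\varphi(x-\ka)=\varphi(x)\,\frac{x+1}{x},\qquad
(x-\ka;\ka)_{k-1}=\frac{\varphi(x)}{x}=\varphi(x-\ka)-\varphi(x).
\end{equation}
Hence the sum of the polynomials \eqref{Q} telescopes:
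\[
\sum_bQ_b(t,z)=\prod_j\varphi(t-z_j-\ka)-\prod_j\varphi(t-z_j).
\]
By \eqref{shift}, the vector $Q^{\ell p-1}=I(Q)$ is $V$-valued.

For any linear order on $\{1,\dots,n\}$, define a vector by formula \eqref{Q}, with $j<b$ and $j>b$ understood in that order. Suppose that $j$ immediately follows $a$, and put $x=t-z_a$, $y=t-z_j$. By \eqref{phi}, the coordinates with indices $a$ and $j$ are $C\cdot(y,x+1)$ for a common factor $C$. If $a$ and $j$ are interchanged in the order, these coordinates become $C\cdot(y+1,x)$, and the other coordinates stay the same. Since $z_a-z_j=y-x$ and
\[
\frac{(y-x)\,(y,x+1)-(x+1,y)}{y-x-1}=(y+1,x),
\]
the operator $R^{(a,j)}(z_a-z_j)$ takes the vector of the first order to the vector of the second.

Fix $a$. Let $Q'$ and $Q''$ be the vectors of the orders obtained from the standard one by moving $a$ to the first and to the last place, respectively. Repeated interchanges give
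\begin{gather*}
R^{(a,n)}(z_a-z_n)\cdots R^{(a,a+1)}(z_a-z_{a+1})\,Q(t,z)=Q''(t,z),\\
R^{(a,a-1)}(z_a-z_{a-1}-\ka)\cdots R^{(a,1)}(z_a-z_1-\ka)\,Q'(t,z-\ka e_a)=Q(t,z-\ka e_a).
\end{gather*}
Formula \eqref{Q} shows that
\[
Q'_b(t,z-\ka e_a)=Q''_b(t,z)\quad\text{for } b\ne a,\qquad
Q'_a(t,z-\ka e_a)=Q''_a(t+\ka,z).
\]
Thus $I(Q'(t,z-\ka e_a))=I(Q''(t,z))$ by \eqref{shift}. Applying $I$ to the two identities with $R$-matrices, we obtain $Q^{\ell p-1}(z-\ka e_a;\ka)=K_a(z;\ka)\,Q^{\ell p-1}(z;\ka)$. \qed

\end{document}
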